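# Free Operations Determine a Quantum Resource Theory: Rigidity and Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naseri *et al.* recently showed that polytopic quantum resource theories with the same number $N\le d$ of linearly independent pure vertices are equivalent up to normalisation. They asked what happens for continuous families of extremal states and for non-convex theories. We classify all finite-dimensional convex resource theories with at least two free states, whether the extremal states are pure or mixed, finite or continuous. The composition law of the free operations alone determines the theory. Every abstract isomorphism between monoids of free channels is implemented by a unitary or an antiunitary. Every abstract isomorphism between monoids of free completely positive maps is implemented by an invertible filter, possibly combined with transposition. No linearity, continuity or correspondence between states is assumed. It follows that universality for pure vertices in general position holds exactly when $N\le d+1$. For continuous vertex sets it holds for smooth quadrics and fails for plane cubics. The classification up to normalisation also extends to non-convex free sets that contain a line segment.

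## I. Introduction

A quantum resource theory singles out the states and operations that are available at no cost, and studies what can be achieved with the others [1]. Entanglement, coherence and magic are described in this way. Since theories of different physical origin can behave alike, it is natural to ask when two of them are the same.

Naseri, Srivastava, Datta, Selby and Sarkar [2] formalised this question for polytopic quantum resource theories (PQRTs), whose free states are the mixtures of finitely many vertices. They defined a deterministic equivalence, CPTP-isomorphism, and a probabilistic one, CP-isomorphism. Each consists of a map on states that intertwines the free operations. Their main theorem states that PQRTs with the same number $N\le d$ of pure vertices are CP-isomorphic. They also gave a rigidity theorem for CPTP-isomorphisms with a linear state map. They left open the case of continuous vertex sets and the case of non-convex theories.

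Related work concerns the resource theory of superposition [3], whose vertices are linearly independent pure states. There the free operations depend only on the Gram matrix [4], and stochastic orthogonalisation converts superposition into coherence [5]. In another direction, Chiribella, Aurell and Życzkowski [6] determined the symmetries of the set of all quantum operations, assuming that mixtures are preserved.

Here we give necessary and sufficient conditions for both equivalences in all convex theories with at least two free states. We also show that the state map can be omitted from the definitions: an isomorphism of abstract monoids is enough. Even the Hilbert space dimension and the set of resource states can be reconstructed from the composition law.

The use of constant and rank-one maps to reconstruct a space from a semigroup goes back to Schreier [7] and Eidelheit [8], and Martindale [9] proved automatic additivity for a large class of rings. Free channels cannot be added or rescaled, and the constant ones reveal only the free states, so additional arguments are needed. The main one recovers the set of all states from the part of the boundary of complete positivity that free channels touch.

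Let $D$ be the set of states on a Hilbert space of finite dimension $d$, and let $V$ be the real space of Hermitian operators.

**Definition 1 (Convex resource theory).** A convex resource theory $\mathcal R$ consists of the following.

- **Free states:** a compact convex set $F\subseteq D$ with at least two elements.
- **Free channels:** the monoid $O=\{\Lambda\in\mathrm{CPTP}:\Lambda(F)\subseteq F\}$.
- **Free CP maps:** the monoid $S=\{\Gamma\in\mathrm{CP}:\Gamma(F)\subseteq\mathbb R_{>0}F\}$.

The monoids $O$ and $S$ are denoted $F_O$ and $F_O^{CP}$ in Ref. [2].

For $X\in V$ and $f\in V^*$, we write $X\otimes f$ for the map $Y\mapsto f(Y)X$. A real number $a$, used as a functional, means $a\,\mathrm{Tr}$. The constant map with value $\sigma$ is $c_\sigma=\sigma\otimes\mathrm{Tr}$.

**Lemma 1.** Let $\sigma\in D$, let $X$ be traceless, and let $f(D)=[-a,b]$. Then $c_\sigma+X\otimes f$ is a channel if and only if $\sigma-aX$ and $\sigma+bX$ are states.

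*Proof.* Both operators are outputs of the map, which gives necessity. For sufficiency, the case of constant $f$ is trivial. Otherwise the map is implemented by measuring the effect $(f+a)/(a+b)$, then preparing $\sigma+bX$ if it occurs and $\sigma-aX$ if it does not. ∎

Fix two distinct free states $\sigma_0\pm\Delta$ and put

$$\Lambda_f=c_{\sigma_0}+\Delta\otimes f. \tag{1}$$

By Lemma 1, $\Lambda_f$ is a free channel whenever $|f|\le1$ on $D$.

## II. Recovering the Linear Structure and the Geometry

In this section we reconstruct a theory from its free channels in two stages. A *monoid isomorphism* is any bijection $Z$ with $Z(\Lambda\Gamma)=Z(\Lambda)Z(\Gamma)$. Subscripts 1 and 2 refer to two theories, whose dimensions are not assumed equal.

**Proposition 1 (Automatic linearity).** Let $Z:O_1\to O_2$ be a monoid isomorphism. There is a trace-preserving linear bijection $L:V_1\to V_2$ such that $L(F_1)=F_2$ and $Z(\Lambda)=L\Lambda L^{-1}$.

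The proof is in Appendix A. The proposition does not say that $L$ is positive, and small free sets can be related by many affine maps that do not respect $D$. The second stage excludes these.

**Proposition 2 (Automatic positivity).** Let $L:V_1\to V_2$ be a trace-preserving linear bijection with $L(F_1)=F_2$ and $LO_1L^{-1}=O_2$. Then $L(D_1)=D_2$.

The proof is in Appendix B. The maps that appear in the classification are the following.

**Definition 2 (Filters and Wigner maps).** A *filter* is a map $L(X)=AXA^\dagger$ or $L(X)=AX^TA^\dagger$ with $A$ invertible. Its normalisation is $\hat L(\rho)=L(\rho)/\mathrm{Tr}\,L(\rho)$. A *Wigner map* is a filter with $A$ unitary.

We use two known results about these maps.

- **Kadison's theorem** ([10]; see also Theorem 2 of Ref. [6]). Every affine bijection $D_1\to D_2$ is a Wigner map.
- **The He–Hou–Li theorem** (Theorem 1 of Ref. [11]). For $d\ge2$, a bijection $M:D\to D$ that maps each segment $[\rho,\rho']$ onto $[M\rho,M\rho']$ is a normalised filter.

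Conjugation by a filter preserves complete positivity. In particular, conjugation by the transposition replaces each Kraus operator by its complex conjugate.

## III. Isomorphisms and Classification Theorems

We begin with the free channels.

**Theorem 1.** Let $\mathcal R_1,\mathcal R_2$ be convex resource theories. Every monoid isomorphism $Z:O_1\to O_2$ has the form $Z(\Lambda)=W\Lambda W^{-1}$ for a unique Wigner map $W$, and $W(F_1)=F_2$.

*Proof.* Existence follows from Propositions 1 and 2 and Kadison's theorem. For uniqueness, suppose that a linear map commutes with $O_1$. By Eq. (1) it commutes with $\Delta\otimes f$ for every $f$, so it is a multiple of the identity. ∎

Taking $F=D$ shows that every automorphism of the monoid of all channels is a unitary or antiunitary conjugation. For the free CP maps, filters replace Wigner maps.

**Theorem 2.** Let $\mathcal R_1,\mathcal R_2$ be convex resource theories. Every monoid isomorphism $Z:S_1\to S_2$ has the form $Z(\Gamma)=L\Gamma L^{-1}$ for a filter $L$, unique up to a positive factor, and $\hat L(F_1)=F_2$.

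The proof is in Appendix C. We now turn to the equivalences of Ref. [2]. The state map is called linear there, while the maps constructed for the universality theorem are linear maps followed by normalisation. We cover both readings by imposing no regularity at all.

**Definition 3 (CP- and CPTP-isomorphism).** A *CP-isomorphism* is a bijection $M:D_1\to D_2$ with the following properties.

1. $M(F_1)=F_2$.
2. For each $\Lambda\in O_1$ there is $Z(\Lambda)\in S_2$ with $Z(\Lambda)(M\rho)=\alpha\,M(\Lambda\rho)$ for all $\rho\in D_1$. The factor $\alpha>0$ may depend on $\Lambda$ and $\rho$.
3. The same holds for $M^{-1}$, with the theories exchanged.

It is a *CPTP-isomorphism* if the maps in conditions 2 and 3 can be chosen trace preserving.

**Theorem 3 (Classification).** For convex resource theories the following are equivalent:

- (a) $\mathcal R_1$ and $\mathcal R_2$ are CP-isomorphic;
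- (b) $S_1$ and $S_2$ are isomorphic monoids;
- (c) $\hat L(F_1)=F_2$ for some filter $L$.

The CP-isomorphisms are exactly the maps $\hat L$ in (c). The same statements hold with CPTP in place of CP, $O_j$ in place of $S_j$, and Wigner maps in place of filters.

The proof is in Appendix D.

The transposition cannot be omitted. Take three pure qubit vertices with distinct pairwise fidelities and with $\mathrm{Tr}(\nu_1\nu_2\nu_3)\notin\mathbb R$. Transposition is a linear CPTP-isomorphism onto the theory with vertices $\nu_i^T$. A unitary between the two vertex sets would have to send $\nu_i$ to $\nu_i^T$, because the fidelities are distinct. This is impossible, since transposition conjugates the triple trace. The rigidity theorem of Ref. [2] must therefore allow antiunitaries.

## IV. Pure Vertices and the Limit of Universality

For a closed set $\mathcal X\subseteq\mathbb{CP}^{d-1}$ with at least two points, let $\mathcal R(\mathcal X)$ be the theory with free set $\mathrm{conv}\{|\psi\rangle\langle\psi|:\psi\in\mathcal X\}$.

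**Corollary 1.** $\mathcal R(\mathcal X_1)$ and $\mathcal R(\mathcal X_2)$ are CP-isomorphic if and only if $\mathcal X_2=A\mathcal X_1$ or $\mathcal X_2=A\overline{\mathcal X_1}$ for some invertible $A$. They are CPTP-isomorphic if and only if $A$ can be taken unitary.

*Proof.* The pure free states of $\mathcal R(\mathcal X)$ are exactly the points of $\mathcal X$. A normalised filter preserves convex hulls, and it acts on pure states as $\psi\mapsto A\psi$ or $\psi\mapsto A\bar\psi$. Now apply Theorem 3. ∎

Thus the abstract monoid of free channels of a PQRT with pure vertices determines their Gram matrix, up to phases, relabelling and complex conjugation.

We say that $N$ vectors are in *general position* if any $\min(N,d)$ of them are linearly independent.

**Corollary 2 (Sharp threshold).** Consider the PQRTs in dimension $d\geq 2$ with $N\ge2$ pure vertices in general position.

1. If $N\le d+1$, they are all CP-isomorphic.
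2. If $N\ge d+2$, their CP-isomorphism classes are the orbits of a finite group on a nonempty open subset of $(\mathbb{CP}^{d-1})^{N-d-1}$. They form a continuum with $2(d-1)(N-d-1)$ real parameters.

*Proof.* For $N\le d$, an invertible matrix sends the vertices to basis vectors.

For $N\ge d+1$, write $\psi_{d+1}=\sum_{i\le d}z_i\psi_i$. General position gives $z_i\neq0$ for all $i$. The matrix with $A(z_i\psi_i)=|i\rangle$ sends the first $d+1$ rays to those of $|1\rangle,\dots,|d\rangle,\sum_i|i\rangle$. It is the only such matrix up to a scalar.

The remaining $N-d-1$ rays are therefore a complete projective invariant of the ordered configuration. They are constrained only by the open condition of general position. By Corollary 1, it remains to divide by relabelling and complex conjugation, which generate a finite group. ∎

For $N\le d$ this recovers the universality theorem of Ref. [2]. Linear independence is implicit in the proof given there, and it is necessary. For example, the qutrit theories with vertices $\{|0\rangle,|1\rangle,|2\rangle\}$ and $\{|0\rangle,|1\rangle,|+\rangle\}$ are not CP-isomorphic, because their vertices span spaces of different dimensions.

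For four pure qubit vertices, the complete invariant is the cross-ratio, up to relabelling and conjugation. Every non-real cross-ratio gives a tetrahedron of free states. Affinely equivalent free sets therefore need not give CP-isomorphic theories.

## V. Beyond Polytopes

Theorem 3 settles the question of Ref. [2] about continuous vertex sets. Universality holds for some natural families and fails for others.

**Corollary 3.**

1. For $d\ge3$, all theories whose vertices form a smooth quadric $\{\psi:\psi^TB\psi=0\}$, with $B$ symmetric and invertible, are CP-isomorphic. For $d=4$ they are all CP-isomorphic to two-qubit entanglement.
2. Two qutrit theories whose vertices form smooth cubic curves are CP-isomorphic if and only if the $j$-invariants of the curves are equal or complex conjugate.

*Proof.* Every invertible complex symmetric matrix is of the form $A^TA$, so all smooth quadrics are projectively equivalent. The two-qubit product vectors form the smooth quadric $\psi_{00}\psi_{11}=\psi_{01}\psi_{10}$.

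Smooth plane cubics are projectively equivalent exactly when their $j$-invariants agree [12], and conjugating a curve conjugates its $j$-invariant. Both claims now follow from Corollary 1. ∎

The monoids $O$ and $S$, and Definition 3, also make sense when $F$ is not convex.

**Proposition 3.** Let $F_1,F_2$ be arbitrary sets of states, and suppose that $F_1$ contains a nondegenerate segment. Then the CP-isomorphisms are exactly the normalised filters that map $F_1$ onto $F_2$.

The proof is in Appendix D. This covers, for instance, the set of product states and the set of states with zero discord.

Some hypothesis on $F$ is needed. Take $d^2$ affinely independent states $x_i$, together with $x_0=\sum_{i\ge1}w_ix_i$, where the probabilities $w_i$ are positive and distinct. Let $F$ be this finite set. A free channel sends each $x_i$ with $i\ge1$ to some $x_{\pi(i)}$.

If the channel sends $x_0$ to a vertex of the simplex, it is constant. If it fixes $x_0$, then

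$$w(\pi^{-1}(j))=w_j\,[1-w(\pi^{-1}(0))]\qquad(j\ge1),$$

where $w(\cdot)$ denotes total weight. Either $\pi\equiv0$, or $\pi$ is a weight-preserving permutation and hence the identity.

So $O$ consists only of the identity and the constants. For two such free sets, every bijection of $D$ carrying one onto the other is a CPTP-isomorphism. This holds even if one set contains pure states and the other does not.

## VI. Discussion

The free channels of a convex resource theory, viewed as an abstract monoid, determine the theory up to a unitary or antiunitary. The free CP maps determine it up to a filter. The universality theorem of Ref. [2] corresponds to the case in which filters act transitively on the vertex configurations. For pure vertices in general position, this transitivity ends at $N=d+1$.

Our theorems concern single finite-dimensional systems with maximal sets of free operations, and they require two free states. If the state map is assumed to be a normalised linear map, as in the construction of Ref. [2], it preserves segments automatically. The conclusion of Proposition 3 then holds for every nonempty free set. In that setting, theories with a single free state are classified by the dimension and the rank of that state.

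We have not determined the abstract monoid isomorphisms of theories with a single free state. Restricted classes of operations, such as LOCC, also remain open.

## Appendix A: Proof of Proposition 1

**Step 1: the free states.** An element $\Lambda\in O$ satisfies $\Lambda\Gamma=\Lambda$ for all $\Gamma\in O$ if and only if it is constant. For the nontrivial direction, note that $\Lambda=\Lambda c_\sigma=c_{\Lambda\sigma}$. Hence $Z(c_\sigma)=c_{m(\sigma)}$ for a bijection $m:F_1\to F_2$, and

$$m(\Lambda\sigma)=Z(\Lambda)\,m(\sigma). \tag{A1}$$

For $u=m(\sigma)$ and $v=m(\tau)$, define $\mu(u,v)=m\big(\tfrac{\sigma+\tau}2\big)$. This function is symmetric, and $\mu(u,u)=u$. Applying (A1) to $\Lambda=(\mathrm{id}+c_\sigma)/2$ shows that $\mu$ is affine in $v$, and so also in $u$. Therefore

$$\tfrac{u+v}2=\mu\big(\tfrac{u+v}2,\tfrac{u+v}2\big)=\tfrac{u+v}4+\tfrac12\mu(u,v).$$

Thus $m$ preserves midpoints.

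Now consider the bounded function

$$\delta(t)=m((1-t)\sigma+t\tau)-(1-t)m(\sigma)-t\,m(\tau),\qquad t\in[0,1].$$

It satisfies $\delta(t)=\delta(2t)/2$ for $t\le\frac12$ and $\delta(t)=\delta(2t-1)/2$ for $t\ge\frac12$. Hence $\sup\|\delta\|\le\frac12\sup\|\delta\|$, so $\delta=0$ and $m$ is affine.

Write $m(\sigma_0\pm\Delta)=\sigma_0'\pm\Delta'$, and put $\Lambda'_g=c_{\sigma_0'}+\Delta'\otimes g$.

**Step 2: a map on functionals.** Let $\ell$ be the line through $\sigma_0\pm\Delta$. We claim that $\Lambda\in O_1$ maps $D_1$ into $\ell$ if and only if, for all $\Gamma,\Gamma'\in O_1$,

$$\Gamma c_{\sigma_0\pm\Delta}=\Gamma' c_{\sigma_0\pm\Delta}\ \text{ for both signs}\quad\Longrightarrow\quad\Gamma\Lambda=\Gamma'\Lambda.$$

The condition is necessary because affine maps that agree at two points agree on the line through them. Conversely, suppose $\Lambda\rho\notin\ell$. Choose a small $f$ that vanishes on $\ell$ but not at $\Lambda\rho$. Then $\Gamma=\Lambda_f$ and $\Gamma'=c_{\sigma_0}$ violate the condition.

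The same criterion holds in the second theory, and $Z$ preserves it. Let $\mathcal A_1=\{f:\Lambda_f\in O_1\}$ and $\mathcal A_2=\{g:\Lambda'_g\in O_2\}$. Both are neighbourhoods of $0$. We obtain a bijection $\varphi:\mathcal A_1\to\mathcal A_2$ with $Z(\Lambda_f)=\Lambda'_{\varphi(f)}$.

The identity $\Lambda_f\Lambda=\Lambda_{f\circ\Lambda}$, together with (A1) and the affinity of $m$, gives

$$\varphi(f\circ\Lambda)=\varphi(f)\circ Z(\Lambda),\qquad \varphi(f)(m\sigma)=f(\sigma)\quad(\sigma\in F_1). \tag{A2}$$

In particular, $\varphi(f)(\sigma_0')=f(\sigma_0)$ and $\varphi(f)(\Delta')=f(\Delta)$.

**Step 3: homogeneity.** For $f,g\in\mathcal A_1$ we have $g\circ\Lambda_f=g(\sigma_0)+g(\Delta)f$. By (A2),

$$\varphi(a+bf)=a+b\,\varphi(f) \tag{A3}$$

for all $f\in\mathcal A_1$ and all sufficiently small real $a,b$.

For arbitrary $f\in V_1^*$, choose $\varepsilon>0$ with $\varepsilon f\in\mathcal A_1$ and set $\varphi(f)=\varphi(\varepsilon f)/\varepsilon$. By (A3), this equals $\varphi(\eta f)/\eta$ for all small $\eta>0$, so it does not depend on $\varepsilon$.

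The extension is a bijection $V_1^*\to V_2^*$, since the same construction for $Z^{-1}$ gives its inverse. By scaling, (A2) and (A3) now hold for all $f$ and all real $a,b$.

**Step 4: additivity.** Fix $g\in V_1^*$. For small $t>0$ the map

$$\Gamma=t\,\mathrm{id}+(1-t)\Lambda_{tg/(1-t)}$$

is a free channel, and

$$f\circ\Gamma=t\,[f+f(\Delta)g]+(1-t)f(\sigma_0).$$

Put $\Xi=t^{-1}[Z(\Gamma)-(1-t)c_{\sigma_0'}]-\mathrm{id}$. Equations (A2) and (A3) give

$$\varphi(f)\circ\Xi=\varphi(f+f(\Delta)g)-\varphi(f).$$

The right-hand side vanishes whenever $\varphi(f)(\Delta')=f(\Delta)=0$. Since $\varphi$ is onto, $\Xi=\Delta'\otimes k$ for some functional $k$. Thus

$$\varphi(f+f(\Delta)g)=\varphi(f)+f(\Delta)k\qquad\text{for all }f.$$

If $g(\Delta)\ne0$, the choice $f=g$ and (A3) give $k=\varphi(g)$. Replacing $g$ by $g/f(\Delta)$, we obtain

$$\varphi(f+g)=\varphi(f)+\varphi(g) \tag{A4}$$

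whenever $f(\Delta)$ and $g(\Delta)$ are both nonzero.

If $f(\Delta)\neq0=g(\Delta)$, apply this case to the pair $f+g$ and $-f$ to obtain (A4) again. If $f(\Delta)=g(\Delta)=0$, choose $h$ with $h(\Delta)\ne0$. Then

$$\varphi(h)+\varphi(f+g)=\varphi(h+f+g)=\varphi(h)+\varphi(f)+\varphi(g).$$

So (A4) always holds, and $\varphi$ is linear.

Define $L:V_1\to V_2$ by $\varphi(f)\circ L=f$ for all $f$. It is a linear bijection, and it preserves the trace by (A3). Finally, (A2) gives $Z(\Lambda)L=L\Lambda$ and $L|_{F_1}=m$. ∎

## Appendix B: Proof of Proposition 2

For a closed convex set $K$ with $0$ in its interior, the *gauge* is $p(X)=\inf\{s>0:X\in sK\}$. It is continuous and determines $K$. The gauge of an intersection is the maximum of the gauges. We need two algebraic lemmas.

**Lemma 2.** Let $Q(s,X)$ and $Q'(s,X)$ be irreducible real polynomials that are monic in $s$. If $Q(\cdot,X)$ and $Q'(\cdot,X)$ have a common root for every $X$ in a nonempty open set, then $Q=Q'$.

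*Proof.* Their resultant in $s$ vanishes on an open set, and hence identically. So they have a common factor over the field of rational functions of $X$. By Gauss's lemma both are irreducible over that field. Being monic, they coincide. ∎

**Lemma 3.** For $d\geq2$, the determinant is an irreducible polynomial on $V$. It is also irreducible on

$$\mathcal T=\{J\in\mathrm{Herm}(\mathbb C^d\otimes\mathbb C^d):\mathrm{Tr}_{\rm out}J\in\mathbb R I\}.$$

*Proof.* We first treat $\mathcal T$. Label the basis by $u=(i,a)$, where $i$ is the input index and $a$ the output index. On the diagonal matrices in $\mathcal T$, the entries $y_u$ are pairwise linearly independent forms. Indeed, for $u\ne v$, a suitable function $\pi$ gives a matrix $y_{(i,a)}=\delta_{a,\pi(i)}$ with $y_u=1$ and $y_v=0$.

Suppose $\det=q_1q_2$ with nonconstant factors, which must be homogeneous. On diagonal matrices we then have $q_1\propto\prod_{u\in U}y_u$ and $q_2\propto\prod_{u\notin U}y_u$ for a nonempty proper set $U$ of labels.

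Join two labels when their output indices differ. This graph is connected, so some edge joins $u\in U$ to $v\notin U$. Adding $x(|u\rangle\langle v|+|v\rangle\langle u|)$ to a diagonal matrix in $\mathcal T$ keeps it in $\mathcal T$. On the resulting subspace,

$$\det=(y_uy_v-x^2)\prod_{w\ne u,v}y_w .$$

The quadratic factor has rank three, so it is irreducible and divides the restriction of $q_1$ or of $q_2$. Setting $x=0$ shows that $y_uy_v$ divides one of the two diagonal products, a contradiction.

The same argument, with the complete graph on $d$ labels, applies to $V$. ∎

We now prove the proposition. Since $L$ is a linear bijection, the two dimensions agree. Put $F=F_1$, $D=D_1$ and $D'=L^{-1}(D_2)$. We must show that $D=D'$. Interiors of sets of states are taken in the trace-one hyperplane, which has dimension $n=d^2-1$.

### Case 1: $F$ has empty interior

Choose a nonzero functional $f$ that vanishes on $F$. Write $f(D)=[-a,b]$ and $f(D')=[-a',b']$. Both intervals are nondegenerate and contain $0$.

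For $\sigma\in F$ and traceless $X$, the map $c_\sigma+X\otimes f$ sends $F$ to $\sigma$. It is therefore free exactly when it is a channel, and the same holds for its conjugate by $L$. Applying Lemma 1 in both theories gives

$$\{X:\sigma+bX,\ \sigma-aX\in D\}=\{X:\sigma+b'X,\ \sigma-a'X\in D'\}. \tag{B1}$$

We claim that there is a real $\kappa\ne0$ such that

$$D-\sigma=\kappa\,(D'-\sigma) \tag{B2}$$

holds for two distinct free states $\sigma$.

*Suppose first that $F$ misses the interior of $D$.* By convexity, a free state of maximal rank has support containing the supports of all the others. Hence the free states have a common unit null vector $\psi$. Take $f=\langle\psi|\cdot|\psi\rangle$, so that $a=0$ and $b=1$. The left side of (B1) is then $D-\sigma$, which has nonempty interior and has $0$ on its boundary.

If $a'$ and $b'$ were both positive, an interior point $X$ of the right side would give $\sigma+b'X\in\operatorname{int}D'$ and $\sigma-a'X\in D'$. Then $\sigma\in\operatorname{int}D'$, and $0$ would be interior to the right side, a contradiction. So exactly one of $a',b'$ vanishes, and (B2) holds for all $\sigma\in F$ with $\kappa=1/b'$ or $\kappa=-1/a'$.

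If $F$ misses the interior of $D'$, exchange the two theories.

*Suppose next that $F$ meets both interiors.* Every $\sigma$ in the relative interior of $F$ is then interior to both $D$ and $D'$, and $a,b,a',b'>0$. The gauges $p$ of $D-\sigma$ and $p'$ of $D'-\sigma$ are the largest roots in $s$ of

$$Q(s,X)=\frac{\det(s\sigma+X)}{\det\sigma},\qquad Q'(s,X)=\frac{\det L(s\sigma+X)}{\det L(\sigma)} .$$

These polynomials are monic in $s$, and they are irreducible by Lemma 3. Equation (B1) reads

$$\max\{p(bX),p(-aX)\}=\max\{p'(b'X),p'(-a'X)\}.$$

Thus the four closed sets $\{X:p(\beta X)=p'(\beta'X)\}$, with $\beta\in\{b,-a\}$ and $\beta'\in\{b',-a'\}$, cover the traceless operators. One of them has an interior point.

For that pair, Lemma 2 gives $Q(s,\beta X)=Q'(s,\beta'X)$. Hence (B2) holds with $\kappa=\beta/\beta'$. There are at most four possible values of $\kappa$ and infinitely many choices of $\sigma$, which proves the claim.

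For the two states $\sigma\neq\tau$ provided by the claim,

$$\kappa D'+(1-\kappa)\sigma=D=\kappa D'+(1-\kappa)\tau .$$

A nonempty bounded set is not invariant under a nonzero translation. Therefore $\kappa=1$ and $D=D'$.

### Case 2: $F$ has nonempty interior

In the affine space of trace-preserving linear maps on $V_1$, consider three closed convex sets:

- $\mathcal C$, the channels;
- $\mathcal C'$, the maps $\Phi$ for which $L\Phi L^{-1}$ is a channel;
- $\mathcal P$, the maps $\Phi$ with $\Phi(F)\subseteq F$.

By hypothesis, $\mathcal C\cap\mathcal P=\mathcal C'\cap\mathcal P$.

We first show that $\mathcal P\not\subseteq\mathcal C$. We use the classical bound on Minkowski asymmetry [13]: if a convex body $F\subset\mathbb R^n$ is not a simplex, then there are $\tau\in F$ and $0<r<n$ with $-(F-\tau)\subseteq r(F-\tau)$.

If $F$ is not a simplex, the map

$$\Phi=(1+r^{-1})c_\tau-r^{-1}\mathrm{id}$$

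therefore lies in $\mathcal P$. Its trace as a linear operator on $V_1$ is $1-n/r<0$. A CP map with Kraus operators $K_i$ has trace $\sum_i|\mathrm{Tr}K_i|^2\ge0$, so $\Phi\notin\mathcal C$.

If $F$ is a simplex, let $\Phi\in\mathcal P$ exchange two vertices and fix the others. Then $\Phi^2=\mathrm{id}$ and $\det\Phi=-1$. If $\Phi$ were a channel, Kadison's theorem and complete positivity would make it a unitary conjugation. Such a map has determinant $+1$, because the unitary group is connected. Again $\Phi\notin\mathcal C$.

Now fix $\sigma\in\operatorname{int}F$. Both $\sigma$ and $L\sigma$ have full rank, so $c_\sigma$ and $c_{L\sigma}$ have positive definite Choi matrices. Hence $c_\sigma$ is interior to $\mathcal C$ and $\mathcal C'$. It is also interior to $\mathcal P$, because $F$ is bounded.

Let $p,p',p_F$ be the gauges of the three sets about $c_\sigma$. They are defined on the linear maps $X$ with $\mathrm{Tr}\circ X=0$, and they satisfy

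$$\max\{p,p_F\}=\max\{p',p_F\}.$$

Since $\mathcal P\not\subseteq\mathcal C$, the open set $\{p>p_F\}$ is nonempty. On this set $p=p'$.

Writing $J$ for the Choi matrix, $p(X)$ and $p'(X)$ are the largest roots in $s$ of

$$\frac{\det J(sc_\sigma+X)}{\det J(c_\sigma)},\qquad\frac{\det J\big(L(sc_\sigma+X)L^{-1}\big)}{\det J(c_{L\sigma})}.$$

In each numerator, the Choi matrix defines a linear bijection from the pairs $(s,X)$ onto $\mathcal T$. Both polynomials are therefore irreducible by Lemma 3, and they are equal by Lemma 2. Hence $p=p'$ everywhere, and $\mathcal C=\mathcal C'$.

Finally, for a trace-one operator $\rho$, we have $c_\rho\in\mathcal C$ exactly when $\rho\in D$, and $c_\rho\in\mathcal C'$ exactly when $\rho\in D'$. Thus $D=D'$. ∎

## Appendix C: Proof of Theorem 2

**Step 1: rank-one maps.** Let $\mathcal E$ be the set of functionals $e=\mathrm{Tr}(E\,\cdot)$ with $E\ge0$ and $e>0$ on $F$. It has nonempty interior in $V^*$. The rank-one elements of $S$ are the maps $\sigma\otimes e$ with $\sigma\in F$ and $e\in\mathcal E$. They form a two-sided ideal.

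This ideal is contained in every nonempty ideal, because

$$c_\sigma\,\Gamma\,(\sigma\otimes e)=\mathrm{Tr}(\Gamma\sigma)\;\sigma\otimes e$$

and the positive factor can be absorbed into $e$. So $Z$ preserves the rank-one elements in both directions.

Fix $\sigma_1\in F_1$. Since $(\sigma\otimes e)S=\sigma\otimes\mathcal E$, there are a state $\sigma_2\in F_2$ and a bijection $\chi:\mathcal E_1\to\mathcal E_2$ with

$$Z(\sigma_1\otimes e)=\sigma_2\otimes\chi(e),\qquad\chi(e\circ\Gamma)=\chi(e)\circ Z(\Gamma). \tag{C1}$$

A map $\Gamma\in S$ is invertible as a linear map exactly when $e\mapsto e\circ\Gamma$ is injective on $\mathcal E$. By (C1), $Z$ preserves this property.

**Step 2: reduction to channels.** Put

$$e_0=\chi^{-1}(\mathrm{Tr}),\qquad\Gamma_0=\mathrm{id}+c_{\sigma_1}\in S_1,\qquad e_1=e_0\circ\Gamma_0,\qquad e_2=\chi(e_1).$$

The functional $e_1=e_0+e_0(\sigma_1)\mathrm{Tr}$ is positive definite. So is $e_2=\mathrm{Tr}\circ Z(\Gamma_0)$, because $Z(\Gamma_0)$ is positive and, like $\Gamma_0$, invertible.

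Write $e_j=\mathrm{Tr}(E_j\,\cdot)$, and apply the filter $X\mapsto E_j^{1/2}XE_j^{1/2}$ to theory $j$. The maps satisfying $e_j\circ\Gamma=e_j$ become exactly the free channels of the filtered theory. By (C1), $Z$ restricts to an isomorphism between these two monoids.

Theorem 1 supplies a Wigner map that implements this restriction. After conjugating by it, we may assume that $F_1=F_2=F$ and that $Z$ fixes $O$ pointwise. It remains to show that $Z$ is the identity on $S$.

**Step 3: extension to all of $S$.** Since $Z$ now fixes every $c_\sigma$, Eq. (C1) holds with $\sigma_1=\sigma_2$ and $\chi(\mathrm{Tr})=\mathrm{Tr}$. Taking $\Gamma=c_\sigma$ in (C1) gives a function $\theta$ on $\mathbb R_{>0}$ with

$$\chi(t\,\mathrm{Tr})=\theta(t)\,\mathrm{Tr},\qquad\chi(e)(\sigma)=\theta(e(\sigma))\quad(\sigma\in F).$$

From $Z(tc_{\sigma_1})=\theta(t)c_{\sigma_1}$ we see that $\theta$ is injective and multiplicative, and that $\chi(te)=\theta(t)\chi(e)$.

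Choose $e_*\in\mathcal E$ with $e_*(\sigma_0)=1$ and $e_*(\Delta)\ne0$. The function

$$\theta(1+s\,e_*(\Delta))=\chi(e_*)(\sigma_0+s\Delta)$$

is affine for $|s|\le1$. Hence $\theta(1+x)=1+\lambda x$ for small $x$. Multiplicativity gives $\lambda^2=\lambda$, and injectivity gives $\lambda=1$. So $\theta$ is the identity near $1$, and by multiplicativity everywhere.

Consequently $\chi$ is positively homogeneous, and $\chi(e)$ agrees with $e$ on $F$. For all small $f$,

$$\chi(1+e_*(\Delta)f)=\chi(e_*\circ\Lambda_f)=\chi(e_*)\circ\Lambda_f=1+e_*(\Delta)f .$$

Thus $\chi$ fixes an open cone around $\mathrm{Tr}$.

Given any $e\in\mathcal E$, let $\Lambda=(1-t)c_{\sigma_0}+t\,\mathrm{id}$. For small $t>0$, the functional $e\circ\Lambda$ lies in that cone, so $\chi(e)\circ\Lambda=e\circ\Lambda$. Since $\Lambda$ is invertible, $\chi(e)=e$. Equation (C1) now gives $Z(\Gamma)=\Gamma$ for every $\Gamma\in S$.

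Undoing the conjugations yields the required filter. Its uniqueness up to a positive factor follows as in Theorem 1. ∎

## Appendix D: Proofs of Proposition 3 and Theorem 3

**Proposition 3.** Suppose that $L$ is a filter with $\hat L(F_1)=F_2$. Conjugation by $L$ maps $S_1$ onto $S_2$, and

$$(L\Lambda L^{-1})(\hat L\rho)=\frac{\mathrm{Tr}\,L(\Lambda\rho)}{\mathrm{Tr}\,L(\rho)}\,\hat L(\Lambda\rho).$$

The same holds for $L^{-1}$, so $\hat L$ is a CP-isomorphism.

Conversely, let $M$ be a CP-isomorphism, and let $[\sigma_0-\Delta,\sigma_0+\Delta]\subseteq F_1$ with $\Delta\ne0$. The channels $\Lambda_f$ with $|f|\le1$ on $D_1$ are free, since their outputs lie in this segment.

For every $\Lambda\in O_1$, the map $M\Lambda M^{-1}$ is the normalisation of a linear map whose outputs on $D_2$ have positive trace. Such a map sends segments onto segments. Its images and preimages of convex sets are therefore convex.

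Let $I=[\sigma_0,\sigma_0+\Delta]$, and choose $g$ with $g(D_1)=[0,1]$. Then

$$M(I)=(M\Lambda_gM^{-1})(D_2)$$

is convex. In particular, $F_2$ also contains a nondegenerate segment. For any $f$ with $|f|\le1$ on $D_1$, the set

$$M(\{\rho\in D_1:f(\rho)\ge0\})=(M\Lambda_fM^{-1})^{-1}(M(I))$$

is convex as well.

Every segment is an intersection of such half-spaces, and a bijection commutes with intersections. Hence $M([\rho,\rho'])$ is convex and contains $[M\rho,M\rho']$. The same argument for $M^{-1}$ gives equality.

It follows that $M$ and $M^{-1}$ preserve faces. A maximal chain of nonempty faces of a state space has $d$ members, so $d_1=d_2$. The He–Hou–Li theorem now shows that $M$ is a normalised filter. ∎

**Theorem 3.** In the CP case, Proposition 3 proves (a)⇔(c) and identifies the isomorphisms. Conjugation by $L$ proves (c)⇒(b), and Theorem 2 proves (b)⇒(c).

In the CPTP case, conjugation by a Wigner map proves (c)⇒(a). If $M$ is a CPTP-isomorphism, then $\Lambda\mapsto M\Lambda M^{-1}$ is a monoid isomorphism $O_1\to O_2$, which proves (a)⇒(b). Theorem 1 proves (b)⇒(c).

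It remains to identify a CPTP-isomorphism $M$. By Theorem 1, $M\Lambda M^{-1}=W\Lambda W^{-1}$ for a Wigner map $W$, so $G=W^{-1}M$ commutes with $O_1$. Commutation with the constants shows that $G$ fixes $F_1$ pointwise. Then

$$\Lambda_f(G\rho)=G(\Lambda_f\rho)=\Lambda_f\rho$$

for all small $f$. Hence $f(G\rho)=f(\rho)$ for all $f$, and $M=W$. ∎
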